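\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\AS}{AS}
\newcommand{\Spinc}{\Spin^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
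\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Orbital integrals of the equivariant Atiyah--Patodi--Singer index without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a unimodular locally compact group $G$ act properly, isometrically and cocompactly on a manifold with boundary, and let $D$ be an equivariant Dirac-type operator with invertible boundary operator. Hochs, Wang and Wang proved that the orbital integral of its $K$-theoretic index is a numerical index,
\[
\tau_g(\ind_G(D))=\ind_g(D),
\]
if the centraliser of $g$ is cocompact, or if $G$ is discrete and grows slowly compared with the spectral gap on the boundary. We remove these conditions, and the accompanying analytic hypotheses. It is enough that $\tau_g$ converges on a holomorphically closed Banach subalgebra of $C^*_rG$, which is what defines the left hand side. For a $\Spin$-manifold whose boundary has positive scalar curvature, we obtain an index formula for every element of every discrete group, with no lower bound on the curvature. Finally, we construct an invertible boundary Dirac operator, with a finitely presented group, whose delocalised $\eta$-invariant diverges. So invertibility alone does not imply the index formula.
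\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the numbers obtained by applying orbital integrals to the equivariant index of a Dirac operator on a manifold with boundary. Its main result, Theorem \ref{thm main}, computes these numbers with no assumption on the structure or growth of the group, or on the size of the spectral gap of the boundary operator.

Let $G$ be a unimodular locally compact group, acting properly, isometrically and cocompactly on a Riemannian manifold $M$ with boundary $N$. Let $D$ be an equivariant Dirac-type operator on $M$, of product form near $N$, with invertible boundary operator $D_N$. Attaching a cylinder to $M$ gives an operator $\hat D$, which has an index $\ind_G(\hat D)\in K_0(C^*_rG)$ \cite{GHM}. An element $g\in G$ with centraliser $Z_g$ defines the orbital integral
\begin{equation}\label{eq taug}
\tau_g(f)=\int_{G/Z_g}f(hgh^{-1})\,d(hZ_g).
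\end{equation}
If this is a trace on a dense, holomorphically closed subalgebra $\cA\subset C^*_rG$, then it can be applied to the index.

Hochs, Wang and Wang \cite{HWW1} defined a second number $\ind_g(\hat D)$, from the Schwartz kernels of the remainders of a parametrix. In Theorem 2.7 of \cite{HWW2}, they proved that
\begin{equation}\label{eq main intro}
\tau_g(\ind_G(\hat D))=\ind_g(\hat D).
\end{equation}
Besides the existence of $\cA$, they assume that $\ind_g(\hat D)$ is defined, that certain heat kernels have Gaussian bounds, and that either $G/Z_g$ is compact, or $G$ is finitely generated with a growth rate that is small compared with the spectral gap of $D_N$. We show that the existence of $\cA$ is enough. The topology of $\cA$ is not specified in \cite{HWW2}; we take $\cA$ to be a Banach algebra on which \eqref{eq taug} converges absolutely. For twisted $\Spinc$-Dirac operators and closed conjugacy classes, we also deduce that Lott's delocalised $\eta$-invariant \cite{Lott} converges, and that
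\begin{equation}\label{eq APS intro}
\tau_g(\ind_G(\hat D))=\int_{M^g}\chi_g^2\AS_g(D)-\frac12\eta_g(D_N).
\end{equation}

Apart from \cite{HWW2}, the closest earlier results are the following versions of \eqref{eq APS intro}.
\begin{itemize}
\item For free actions by discrete groups, it was proved by Xie and Yu \cite{XY} for conjugacy classes of polynomial growth, and by Chen, Wang, Xie and Yu \cite{CWXY} for hyperbolic groups.
\item For semisimple elements of connected, linear, real reductive groups, it was proved by Piazza, Posthuma, Song and Tang \cite{PPST1,PPST2}, using global slices and the $b$-calculus.
\item For free actions by arbitrary fundamental groups, Wang, Xie and Yu \cite{WXY} lifted the index of the $\Spin$-Dirac operator to the $K$-theory of $l^1(G)$, and proved the formula for the lift. They assume that the scalar curvature of $N$ exceeds a constant determined by the growth of $G$.
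\end{itemize}
Several of these papers also treat higher cyclic cocycles or perturbed operators, which we do not consider. Our proof applies to all these classes of groups at once. It also covers actions by discrete groups that are not free, and conjugacy classes of polynomial volume growth in arbitrary unimodular groups. In the third setting, for $M$ even-dimensional, it shows that any metric of positive scalar curvature on $N$ will do; see Corollary \ref{cor psc}.

One may ask if the index formula for $\ind_g(\hat D)$ needs any hypothesis beyond invertibility of $D_N$. Piazza and Schick \cite{PS} found a divergent delocalised $\eta$-invariant for an operator without a spectral gap, while a large enough gap implies convergence \cite{CWXY}. Theorem \ref{thm example} gives an \emph{invertible} boundary operator for which $\eta_g(D_N)$ diverges. We know of no earlier example of this kind.

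The proof of \eqref{eq main intro} uses no pointwise heat kernel bounds. We measure an operator by the $\cA$-norms of its matrix coefficients. For bounded time, heat operators have finite norms for every $\cA$. The only further input needed is decay of $e^{-tD_N^2}$ as $t\to\infty$. For holomorphically closed $\cA$, this comes from the spectral radius formula, an idea used for discrete groups in \cite{Lott,Puschnigg,XY,CWXY}. For positive scalar curvature, it comes from semigroup domination \cite{HSU}. Ma, Wang, Xie, Yu and Zhu recently used the same domination estimate in their work on simplicial volume; see Section 5.1 of \cite{MWXYZ}.

\subsection*{Outline of this paper}

Section \ref{sec prelim} contains the definitions and the statements of the results. In Section \ref{sec alg}, we associate operator algebras and traces to $\cA$. We show in Section \ref{sec heat} that heat operators lie in these algebras, and study their decay. The index theorems are proved in Section \ref{sec trace}, and the divergent $\eta$-invariant is constructed in Section \ref{sec example}.

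\section{Preliminaries and results}\label{sec prelim}

\subsection{Manifolds with boundary}\label{sec bdry}

Let $G$, $M$ and $N$ be as in the introduction. Let $E=E_+\oplus E_-\to M$ be an equivariant, graded, Hermitian Clifford module. Let $D$ be an odd, equivariant, formally self-adjoint first order operator on $E$ whose principal symbol is the Clifford action. We assume that all data are of product form on a neighbourhood of a collar $N\times[0,1]$, where $N=N\times\{1\}$. Over the collar we identify $E_-$ with $E_+$ by Clifford multiplication in the normal direction, so that
\[
D_\pm=\mp\frac{\partial}{\partial u}+D_N .
\]
Throughout, we assume that $D_N^2\geq c$ for some $c>0$.

Let $\hat M=M\cup(N\times[0,\infty))$, let $\tilde M$ be the double of $M$, and let $C=N\times\R$. These manifolds carry operators $\hat D$, $\tilde D$ and $D_C$ induced by $D$. Fix a nonnegative $\chi\in C_c^\infty(M)$, independent of $u$ on the collar, such that $\int_G\chi(xm)^2\,dx=1$ for all $m$. It induces functions with the same integral property on $N$, $\tilde M$, $C$ and $\hat M$, all denoted by $\chi$.

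Since $\hat D^2\geq c$ outside $M$, the operator $\hat D$ has a coarse index in $K_0$ of the localised equivariant Roe algebra $C^*(\hat M;L^2(\hat E))^G_{\loc}$. This algebra is the closure of the equivariant, locally compact operators of finite propagation that are supported within a bounded distance of $M$. It embeds into $C^*_rG\otimes\cK$, and the image of the coarse index is
\[
\ind_G(\hat D)\in K_0(C^*_rG).
\]
See \cite{GHM} and Definition 2.3 in \cite{HWW2}. We recall the embedding in the proof of Lemma \ref{lem image}.

\subsection{The $g$-index}\label{sec g index}

Let $g\in G$. Whenever $\tau_g$ is used, we assume that $G/Z_g$ has an invariant measure, normalised by $dh=dz\,d(hZ_g)$. Then $Z_g$ is unimodular. For an equivariant operator $T$ with smooth kernel $\kappa$ on one of our manifolds, set
\begin{equation}\label{eq TR}
\TR(T)(x)=\int\chi(m)^2\tr\bigl(x\kappa(x^{-1}m,m)\bigr)\,dm,
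\qquad \Tr_g(T)=\tau_g(\TR(T)).
\end{equation}
The operator $T$ is \emph{$g$-trace class} if the double integral defining $\Tr_g(T)$ converges absolutely. In \cite{HWW1,HWW2}, $\chi(xm)$ appears in place of $\chi(m)$. The substitution $m\mapsto xm$ shows that this makes no difference. The \emph{delocalised $\eta$-invariant} of $D_N$ is the improper integral
\begin{equation}\label{eq eta}
\eta_g(D_N)=\frac1{\sqrt\pi}\int_0^\infty\Tr_g\bigl(D_Ne^{-sD_N^2}\bigr)\frac{ds}{\sqrt s}.
\end{equation}

Choose smooth functions $\varphi_j,\psi_j\colon\hat M\to[0,1]$, for $j=1,2$, which depend only on $u$ and whose derivatives are supported in $N\times(0,1)$. We require that $\varphi_1$ and $\psi_1$ vanish for $u\geq1$, that $\varphi_2$ and $\psi_2$ vanish outside $N\times(0,\infty)$, that $\psi_1+\psi_2=1$, and that $\varphi_j=1$ near $\supp\psi_j$. For $t>0$, the parametrix of \cite{HWW1,HWW2} is
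\begin{equation}\label{eq R}
R=\varphi_1\tilde Q\psi_1+\varphi_2Q_C\psi_2,
\end{equation}
where
\[
\tilde Q=\int_0^t\tilde D_-e^{-s\tilde D^2}\,ds,\qquad
Q_C=D_{C,+}^{-1}=\int_0^\infty D_{C,-}e^{-sD_C^2}\,ds.
\]
Write $S_0=1-R\hat D_+$ and $S_1=1-\hat D_+R$. If these operators are $g$-trace class, then $\hat D$ is \emph{$g$-Fredholm}, and
\[
\ind_g(\hat D)=\Tr_g(S_0)-\Tr_g(S_1).
\]

\begin{remark}
The definition in \cite{HWW1} allows any parametrix with $g$-trace class remainders, but \eqref{eq R} is the one used in the proofs in \cite{HWW1,HWW2}. Some control along the cylinder is necessary. For example, let $G$ be trivial and $\dim M=1$, so that $\hat D_+=-\partial_u+a$ on an end. Take $k\in C_c^\infty(\R)$ with $k(0)=1$ and $k'(0)=a$. Adding the kernel $\varphi_2(u)k(u-u')\varphi_2(u')$ to $R$ on that end leaves the remainders integrable on the diagonal, but changes the difference of their traces by $-1$. Our results hold for all choices of $t$, $\varphi_j$ and $\psi_j$ in \eqref{eq R}.
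\end{remark}

\subsection{Subalgebras of $C^*_rG$}

\begin{definition}
By a \emph{Banach subalgebra} of $C^*_rG$ we mean a continuously embedded Banach algebra $\cA\subset C^*_rG$ that contains $C_c(G)$. If $G$ is a Lie group acting smoothly, we only require $\cA$ to contain $C_c^\infty(G)$.

We call $\cA$ \emph{spectral} if it is closed under holomorphic functional calculus. We call it \emph{$g$-admissible} if it consists of continuous functions, $\tau_g(|f|)$ is bounded by a constant times $\|f\|_\cA$, and $\tau_g$ is a trace on $\cA$.
\end{definition}

A spectral, $g$-admissible algebra gives a map $\tau_g\colon K_0(C^*_rG)=K_0(\cA)\to\C$. One example is Puschnigg's algebra, for any element of a hyperbolic group; see \cite{Puschnigg} and Section 4 of \cite{CWXY}. Another is Lafforgue's algebra, for a semisimple element of a connected, linear, real reductive group; see \cite{Lafforgue} and Section 2 of \cite{PPST2}. If $G$ is discrete, then $l^1(G)$ is $g$-admissible for every $g$, but it need not be spectral.

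A variant of the construction of Connes and Moscovici \cite{CM} gives examples for general groups. The case $l=0$ applies if $G/Z_g$ is compact. We write $\cA^+$ for the unitisation of $\cA$.

\begin{lemma}\label{lem poly}
Let $l\colon G\to[0,\infty)$ be continuous, symmetric and subadditive. If $\tau_g((1+l)^{-k})<\infty$ for some $k\in\N$, then $C^*_rG$ has a spectral, $g$-admissible Banach subalgebra.
\end{lemma}
\begin{proof}
Let $C^*_rG$ act on $L^2(G)$ by left convolution. Let $\cB$ be the Banach algebra of those $b\in C^*_rG$ for which $y\mapsto e^{iyl}be^{-iyl}$ is $C^k$ in norm. It is inverse closed, and it contains $C_c(G)$ because $|l(x)-l(x')|\leq l(xx'^{-1})$. By the Leibniz rule, it acts boundedly on $(1+l)^{-k}L^2(G)$.

Let $\cA$ consist of the continuous functions $f\in\cB$ with $(1+l)^kf\in L^2(G)\cap L^\infty(G)$. It is complete in the sum of the three norms. For $f,f'\in\cA$ and $b\in\cB^+$, the product $fbf'$ is convolution by $f*(b(f'))$. This function is continuous and lies in $(1+l)^{-k}L^2(G)$. By Cauchy--Schwarz,
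\[
\|(1+l)^k(f*b(f'))\|_\infty\leq\|(1+l)^kf\|_2\,\|(1+l)^kb(f')\|_2 .
\]
So $\cA$ is a Banach algebra, after rescaling its norm, and $\cA\cB^+\cA\subset\cA$. It is spectral because $(1-f)^{-1}=1+f+f(1-f)^{-1}f$. The hypothesis bounds $\tau_g(|f|)$ and $\tau_g(|f|*|f'|)$. Fubini's theorem and invariance of $d(hZ_g)$ then give the trace property.
\end{proof}

\subsection{The main results}\label{sec result}

If $M$ is even-dimensional and $D$ is a twisted $\Spinc$-Dirac operator, then $\AS_g(D)$ denotes the Atiyah--Segal--Singer integrand on the fixed point set $M^g$. We write $\chi_g$ for a compactly supported function on $M^g$ with $\int_{Z_g}\chi_g(zm)^2\,dz=1$ for all $m \in M^g$.

\begin{theorem}\label{thm main}
Let $\cA\subset C^*_rG$ be a spectral, $g$-admissible Banach subalgebra. Then $\hat D$ is $g$-Fredholm, the integral \eqref{eq eta} converges absolutely at infinity, and
\[
\tau_g(\ind_G(\hat D))=\ind_g(\hat D).
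\]
If $D$ is a twisted $\Spinc$-Dirac operator and the conjugacy class of $g$ is closed, then \eqref{eq eta} also converges at zero, and
\begin{equation}\label{eq APS}
\ind_g(\hat D)=\int_{M^g}\chi_g^2\AS_g(D)-\frac12\eta_g(D_N).
\end{equation}
\end{theorem}

We deduce this from a result in which $\cA$ need not be spectral. For sections $\xi$ and $\zeta$, consider the function on $G$ given by
\[
\la\xi,\zeta\ra(x)=(\xi,x\zeta)_{L^2},
\]
where the inner product is linear in the second entry. By Proposition \ref{prop short}, the function $\la\xi,e^{-tD_N^2}\xi'\ra$ lies in every Banach subalgebra if $\xi$ and $\xi'$ are smooth and compactly supported.

\begin{definition}\label{def decay}
The heat flow of $D_N$ \emph{decays in $\cA$} if there is an $a>0$ such that for all $\xi,\xi'\in\Gamma_c^\infty(E_+|_N)$,
\[
\|\la\xi,e^{-tD_N^2}\xi'\ra\|_\cA=O(e^{-at})\qquad\text{as }t\to\infty.
\]
\end{definition}

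\begin{theorem}\label{thm general}
Let $\cA\subset C^*_rG$ be a Banach subalgebra in which the heat flow of $D_N$ decays.
\begin{itemize}
\item[(a)] The parametrix $R$ defines a class $\ind_\cA(\hat D)\in K_0(\cA)$, whose image in $K_0(C^*_rG)$ is $\ind_G(\hat D)$.
\item[(b)] The functions $\TR(S_j)$ lie in $\cA$, and for every continuous trace $\tau$ on $\cA$,
\[
\tau(\ind_\cA(\hat D))=\tau(\TR(S_0))-\tau(\TR(S_1)).
\]
\item[(c)] If $\cA$ is $g$-admissible, then all conclusions of Theorem \ref{thm main} hold, with $\ind_\cA(\hat D)$ in place of $\ind_G(\hat D)$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop decay}
The heat flow of $D_N$ decays in $\cA$ in each of these cases:
\begin{itemize}
\item[(a)] $\cA$ is spectral;
\item[(b)] $\cA=L^1(G)$, and $D_N^2=\nabla^*\nabla+\mathcal R$ for an invariant Hermitian connection $\nabla$ and a positive definite endomorphism $\mathcal R$;
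\item[(c)] $\cA=L^1(G)$, and balls of radius $r$ in the components of $N$ have volume $O(e^{\omega r})$, for some $\omega<2\sqrt c$.
\end{itemize}
\end{proposition}

Theorem \ref{thm main} is Theorem \ref{thm general} in case (a). Case (b) and the Lichnerowicz formula give the following.

\begin{corollary}\label{cor psc}
Let $G=\Gamma$ be any discrete group, and let $D$ be the Dirac operator of an equivariant $\Spin$-structure on the even-dimensional manifold $M$. Suppose that $N$ has positive scalar curvature. Then $\ind_\Gamma(\hat D)$ lifts to a class $\ind_{l^1(\Gamma)}(\hat D)\in K_0(l^1(\Gamma))$. For every $g\in\Gamma$, the operator $\hat D$ is $g$-Fredholm, $\eta_g(D_N)$ converges, and
\[
\tau_g(\ind_{l^1(\Gamma)}(\hat D))=\ind_g(\hat D)=\int_{M^g}\chi_g^2\AS_g(D)-\frac12\eta_g(D_N).
\]
\end{corollary}

As observed in \cite{WXY}, such a lift places $\ind_\Gamma(\hat D)$ in the image of the Baum--Connes assembly map whenever $\Gamma$ satisfies the Bost conjecture.

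\begin{remark}
Suppose that spheres of radius $n$ in a finitely generated group $\Gamma$ have $O(e^{kn})$ elements, and that $d(\gamma m_0,m_0)\geq a_1l(\gamma)-a_2$ for the word length $l$. Then one can take $\omega=k/a_1$ in Proposition \ref{prop decay}(c). So even without a spectral algebra, Theorem \ref{thm general} applies to all $g$ if $k<2a_1\sqrt c$. The bound in \cite{HWW2} is $k<2a_1\sqrt c/3$.
\end{remark}

\begin{remark}
If $0$ is isolated in the spectrum of $D_N$, then Section 6 of \cite{HWW2} replaces $D$ by a Dirac-type operator with invertible boundary operator $D_N+\varepsilon$. The first part of Theorem \ref{thm main} applies to that operator, so it extends Theorem 6.1 of \cite{HWW2} in the same way.
\end{remark}

Our last result shows that the decay hypothesis cannot be omitted from Theorem \ref{thm general}(c), nor the large spectral gap from Corollary 2.11 of \cite{HWW2}.

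\begin{theorem}\label{thm example}
There are a compact, connected $\Spinc$-manifold $W$ of dimension four with connected boundary, a twisted $\Spinc$-Dirac operator on $W$ of product form near the boundary, and an element $g\in\Gamma=\pi_1(W)$, with the following property. On the boundary $N$ of the universal cover of $W$, the operator $D_N$ is invertible, but
\[
\lim_{T\to\infty}\Bigl|\int_1^T\Tr_g\bigl(D_Ne^{-sD_N^2}\bigr)\frac{ds}{\sqrt s}\Bigr|=\infty.
\]
\end{theorem}

\section{Operators with coefficients in $\cA$}\label{sec alg}

Fix a Banach subalgebra $\cA\subset C^*_rG$. In this section we construct an algebra that will contain $\hat D$ and $R$, and an ideal that will contain $S_0$ and $S_1$. We let $X$ be any of $N$, $\tilde M$, $C$ and $\hat M$, and write $E$ and $D$ for its bundle and operator.

\subsection{Matrix coefficients}

For $k\in\Z$, let $H^k$ be the Sobolev space with the invariant norm $\|\xi\|_k=\|(1+D^2)^{k/2}\xi\|_{L^2}$. Our data have bounded geometry, so these norms are equivalent to the usual ones. Let $u\colon X\to\R$ be zero on $N$ and $\tilde M$, and the cylinder coordinate on $C$. On $\hat M$, let it be a smooth invariant extension of the coordinate on $N\times[0,\infty)$.

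A \emph{strip} in $N$ or $\tilde M$ is a relatively compact set. A strip in $C$ or $\hat M$ is a subset of the union of a compact set and a set $K\times\R$ or $K\times[0,\infty)$, respectively, with $K\subset N$ compact. Bounded neighbourhoods of strips are strips. For a strip $F$ and $v\in\Z$, write $F_v=F\cap\{|u-v|\leq1\}$.

\begin{lemma}\label{lem coeff}
For every strip $F$ there is a $d\geq0$ such that for all $k\in\Z$,
\[
\|\la\xi,\xi'\ra\|_\cA\lesssim\|\xi\|_{-k}\|\xi'\|_{k+d},
\]
uniformly in $\xi,\xi'\in\Gamma_c^\infty(E)$ supported in $F$.
\end{lemma}
\begin{proof}
By properness, these functions are supported in a fixed compact subset of $G$. On functions with such support, the closed graph theorem bounds the $\cA$-norm by a $C^d$-norm. Here $d=0$ if $C_c(G)\subset\cA$. Now $|(\xi,x\xi')|\leq\|\xi\|_{-k}\|\xi'\|_k$. In the Lie case, applying a left-invariant vector field to $\la\xi,\xi'\ra$ amounts to applying a first order differential operator to $\xi'$. Its coefficients and all their derivatives are bounded on $F$, which gives the estimate for the derivatives.
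\end{proof}

From now on, we let $C^*_rG$ act on $L^2(G)$ through the right regular representation $\rho$. For $\xi\in\Gamma_c^\infty(E)$, define $V_\xi\colon L^2(E)\to L^2(G)$ by $(V_\xi\zeta)(x)=(x\xi,\zeta)$. This operator is bounded, by properness. If $T$ is bounded and equivariant, then
\[
V_\xi TV_{\xi'}^*=\rho(\la\xi,T\xi'\ra).
\]

Choose smooth real functions $\theta_\alpha$ with $\sum_\alpha\theta_\alpha^2=1$ on $\supp\chi$. Each is to be supported in a coordinate cube over which $E$ is unitarily trivialised, and in a set $\{|u-v_\alpha|\leq1\}$ with $v_\alpha\in\Z$. We take finitely many for each value of $v_\alpha$, and use integer translates of one finite family far along the cylinder. Let $(\varepsilon_{\alpha\nu})_\nu$ be the Fourier orthonormal basis of the $L^2$-sections over the cube. For $i=(\alpha,\nu)$, set
\[
e_i=\chi\theta_\alpha\varepsilon_{\alpha\nu},\qquad v_i=v_\alpha,
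\]
and let $n_i$ be one plus the length of the frequency of $\varepsilon_{\alpha\nu}$. Let $I$ be the set of these indices. All $e_i$ are supported in one strip, and
\begin{equation}\label{eq frame}
\|e_i\|_k\lesssim n_i^k\quad(k\in\Z),\qquad\qquad
\sup_v\sum_{i:\,v_i=v}n_i^{-k}<\infty\quad(k>\dim X).
\end{equation}
Parseval's identity gives $\sum_i\|V_{e_i}\zeta\|^2=\int_G\|\chi x^{-1}\zeta\|^2dx=\|\zeta\|^2$. So
\[
J=(V_{e_i})_{i\in I}\colon L^2(E)\to L^2(G)\otimes l^2(I)
\]
is an isometry. Hence, for bounded equivariant operators $T$ and $T'$,
\begin{equation}\label{eq expand}
\la\xi,TT'\xi'\ra=\sum_{i\in I}\la\xi,Te_i\ra*\la e_i,T'\xi'\ra
\end{equation}
in the strong operator topology. If the sum converges in $\cA$, then this is an equality in $\cA$.

\subsection{Three algebras}

\begin{definition}
Let $\cP(X)$ be the algebra of equivariant operators of finite propagation that, for some $d\geq0$, are bounded from $H^{k+d}$ to $H^k$ for all $k\in\Z$.

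Let $\cU(X)$ be the space of bounded equivariant operators $T$ such that $\la\xi,T\xi'\ra\in\cA$ for all $\xi,\xi'\in\Gamma_c^\infty(E)$, and such that
\begin{equation}\label{eq seminorm}
|T|_{F,k}=\|T\|_{H^{-k}\to H^k}+\sup\,(1+|v-v'|)^k\|\la\xi,T\xi'\ra\|_\cA
\end{equation}
is finite for all strips $F$ and all $k\in\N$. The supremum is over $v,v'\in\Z$ and smooth sections $\xi$ and $\xi'$, supported in $F_v$ and $F_{v'}$, with $\|\xi\|_{-k},\|\xi'\|_{-k}\leq1$.

Let $\cI(X)\subset\cU(X)$ consist of the operators for which these suprema remain finite if $|v-v'|$ is replaced by $|v|+|v'|$.
\end{definition}

The seminorms \eqref{eq seminorm} increase with $F$ and $k$. They make $\cU(X)$ a complete locally convex space, because $\cA$ is complete and embeds continuously into $C^*_rG$. Operators in $\cU(X)$ have smooth kernels. If $X/G$ is compact, then $\cI(X)=\cU(X)$.

\begin{lemma}\label{lem alg}
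\begin{itemize}
\item[(a)] If $F$ and $k$ are large enough, then $|TT'|_{F,k}\lesssim|T|_{F,k}|T'|_{F,k}$ for all $T,T'\in\cU(X)$.
\item[(b)] The space $\cU(X)$ is a $\cP(X)$-bimodule. For all $F$ and $r$ there is a strip $F'$ such that, for $P$ of propagation at most $r$,
\[
|PT|_{F,k}\lesssim\|P\|_{H^{k+d}\to H^k}|T|_{F',k+d},
\]
and similarly for $TP$.
\item[(c)] The space $\cI(X)$ is an ideal in the algebra $\cP(X)+\cU(X)$. It contains $\varphi T$ and $T\varphi$ if $T\in\cU(X)$ and $\varphi\in C^\infty(X)^G$ has cocompact support.
\item[(d)] The maps $T\mapsto\varphi_1T\psi_1$ and $T\mapsto\varphi_2T\psi_2$ are continuous from $\cU(\tilde M)$ and $\cU(C)$, respectively, to $\cU(\hat M)$. This remains true if any of the cutoff functions is replaced by its derivative.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), let $F$ contain the supports of all $e_i$, and let $k>\dim X+1$. Let $\xi$ and $\xi'$ be as in \eqref{eq seminorm}. By \eqref{eq frame}, the sum of the $\cA$-norms of the terms in \eqref{eq expand} is at most a constant times
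\[
|T|_{F,k}|T'|_{F,k}\sum_{w\in\Z}(1+|v-w|)^{-k}(1+|w-v'|)^{-k}.
\]
The last sum is $O((1+|v-v'|)^{-k})$.

For (b), use $\la\xi,PT\xi'\ra=\la P^*\xi,T\xi'\ra$. Let $F'$ be the closed $r$-neighbourhood of $F$. A partition of unity in $u$ splits $P^*\xi$ into a bounded number of sections, supported in sets $F'_w$ with $|w-v|$ bounded. Their $H^{-k-d}$-norms are at most a constant times $\|P\|_{H^{k+d}\to H^k}\|\xi\|_{-k}$.

The same two arguments prove that $\cI(X)$ is an ideal, since
\[
1+|v|+|v'|\leq(1+|v|+|w|)(1+|w-v'|).
\]
For $\varphi T$ and $T\varphi$, one of $v$ and $v'$ ranges over a finite set. This proves (c). Part (d) holds because the Sobolev norms on the two manifolds are equivalent on the supports of the cutoff functions, strips correspond there, and the two functions $u$ differ there by a bounded amount.
\end{proof}

\subsection{Traces}

Let $\cL=l^1(I\times I;\cA)\subset C^*_rG\otimes\cK(l^2(I))$, with the matrix product. This Banach algebra is the closure of the increasing union of the algebras $M_n(\cA)$, so $K_0(\cL)=K_0(\cA)$. By \eqref{eq frame},
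\[
T\mapsto JTJ^*=(\la e_i,Te_j\ra)_{i,j\in I}
\]
is a homomorphism from $\cI(X)$ to $\cL$. A continuous trace $\tau$ on $\cA$ extends to the trace $(a_{ij})\mapsto\sum_i\tau(a_{ii})$ on $\cL$, which induces the same map on $K_0$. For $T\in\cI(X)$, we write
\[
\Tr_\tau(T)=\sum_{i\in I}\tau(\la e_i,Te_i\ra).
\]

\begin{lemma}\label{lem trace}
If $T\in\cI(X)$ and $P\in\cP(X)+\cU(X)$, then $\Tr_\tau(PT)=\Tr_\tau(TP)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem coeff} and \eqref{eq frame}, $\|\la e_i,Pe_j\ra\|_\cA\lesssim(n_in_j)^d$ for some $d$. The norm of $\la e_j,Te_i\ra$ decays faster than any power of $n_in_j(1+|v_i|+|v_j|)$. So $\sum_{i,j}\tau(\la e_i,Pe_j\ra*\la e_j,Te_i\ra)$ converges absolutely. By \eqref{eq expand} and the trace property of $\tau$, it equals both sides.
\end{proof}

\begin{lemma}\label{lem kernel}
Let $T\in\cU(X)$, and suppose that $T=\varphi T$ or $T=T\varphi$, for a cocompactly supported $\varphi\in C^\infty(X)^G$. Then
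\[
\TR(T)=\sum_{i\in I}\la e_i,Te_i\ra\in\cA,
\]
and for fixed $\varphi$ this depends continuously on $T$. If $\cA$ is $g$-admissible, then $T$ is $g$-trace class, and $\Tr_g(T)=\Tr_{\tau_g}(T)$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the kernel of $T$. For $x\in G$, the smooth kernel of $\chi\theta_\alpha\,xT\,\chi\theta_\alpha$ has the uniformly convergent Fourier series
\[
\sum_{\nu,\nu'}\la e_{\alpha\nu},Te_{\alpha\nu'}\ra(x)\;\varepsilon_{\alpha\nu}(m)\otimes\varepsilon_{\alpha\nu'}(m')^*.
\]
It is zero for $\alpha$ outside a finite set determined by $\varphi$. Taking the trace on the diagonal, integrating and summing over $\alpha$ gives the first claim. Taking absolute values before integrating gives
\[
\int_X\chi(m)^2|\tr(x\kappa(x^{-1}m,m))|\,dm\leq\sum_{i,j}|\la e_i,Te_j\ra(x)|.
\]
If $\cA$ is $g$-admissible, then the orbital integral of the right hand side is at most a constant times $\|JTJ^*\|_\cL$.
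\end{proof}

\section{Heat operators}\label{sec heat}

The goal of this section is to prove Proposition \ref{prop decay}, and to turn the decay in Definition \ref{def decay} into decay in $\cU(N)$ and $\cU(C)$.

\subsection{Bounded time}

We combine finite propagation speed, as in \cite{CGT}, with a Volterra series, as in Chapter 2 of \cite{BGV}. Fix $\delta>0$, smaller than the distance between $\supp\psi_j$ and $\supp(1-\varphi_j)$ for $j=1,2$. Let $\beta\in C_c^\infty(-\delta,\delta)$ be even, with values in $[0,1]$, and equal to $1$ near $0$. Set
\[
\Phi_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t},\qquad
f_t(\lambda)=\int_\R\beta(y)\Phi_t(y)e^{iy\lambda}\,dy,\qquad f_0=1.
\]
Since $e^{iyD}$ has propagation at most $|y|$, the operator $f_t(D)$ has propagation at most $\delta$. Write $r_t(D)=e^{-tD^2}-f_t(D)$.

\begin{proposition}\label{prop short}
The map $t\mapsto r_t(D)$ is continuous from $[0,\infty)$ to $\cU(X)$, and vanishes at $t=0$. The map $t\mapsto e^{-tD^2}$ is continuous from $(0,\infty)$ to $\cU(X)$.
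\end{proposition}
\begin{proof}
For $b\in C_c^\infty(-\delta,\delta)$, the operator $\int b(y)e^{iyD}dy$ has propagation at most $\delta$, and is bounded between any two Sobolev spaces. By Lemma \ref{lem coeff}, it lies in $\cU(X)$ and depends continuously on $b$. So $f_t(D)$ is continuous in $\cU(X)$ for $t>0$, and the second claim follows from the first.

The function $z_t(\lambda)=(\partial_t+\lambda^2)f_t(\lambda)$ corresponds in this way to
\[
b=(\partial_t-\partial_y^2)(\beta\Phi_t)=-\beta''\Phi_t-2\beta'\Phi_t',
\]
which tends to zero in $C_c^\infty(-\delta,\delta)$ as $t\downarrow0$. So $t\mapsto z_t(D)$ is continuous from $[0,\infty)$ to $\cU(X)$, with $z_0=0$.

Write $(a\star b)_t=\int_0^ta_{t-s}b_s\,ds$. By Lemma \ref{lem alg}(a), for large $F$ and $k$ and for $t$ in a bounded interval, there is a $B$ such that
\[
|z^{\star n}_t(D)|_{F,k}\leq B^nt^{n-1}/(n-1)!
\]
for all $n\geq1$. Hence $w=\sum_{n\geq1}(-1)^nz^{\star n}$ defines a continuous map $t\mapsto w_t(D)\in\cU(X)$, and $z+w+z\star w=0$.

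With $h_t(\lambda)=e^{-t\lambda^2}$, Duhamel's formula reads $f=h+h\star z$. Therefore $h=f+f\star w$, that is,
\[
r_t(D)=\int_0^tf_{t-s}(D)w_s(D)\,ds.
\]
The function $f_t(\lambda)$ is bounded and jointly continuous for $t\geq0$. So $f_t(D)\colon H^{k+1}\to H^k$ is norm continuous for $t\geq0$. The claim now follows from Lemma \ref{lem alg}(b).
\end{proof}

\subsection{Large time}

\begin{proposition}\label{prop long}
Suppose that the heat flow of $D_N$ decays in $\cA$, with rate $a$. Then, as $t\to\infty$, every seminorm of $e^{-tD_N^2}\in\cU(N)$ is $O(e^{-at})$, and every seminorm of $e^{-tD_C^2}\in\cU(C)$ is $O(e^{-at/2})$.
\end{proposition}
\begin{proof}
Consider the continuous sesquilinear maps $e^{at}\la\xi,e^{-tD_N^2}\xi'\ra$, for $t\geq1$, on the Fr\'echet space of smooth sections supported in a given compact set. They are pointwise bounded, hence equicontinuous by the Banach--Steinhaus theorem. So there is a $d$ such that
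\[
\|\la e_i,e^{-tD_N^2}e_j\ra\|_\cA\lesssim(n_in_j)^de^{-at}\qquad(t\geq1).
\]
By \eqref{eq expand},
\begin{equation}\label{eq sandwich}
\la\xi,e^{-(s+t+1)D_N^2}\xi'\ra=\sum_{i,j}\la\xi,e^{-sD_N^2}e_i\ra*\la e_i,e^{-tD_N^2}e_j\ra*\la e_j,e^{-D_N^2}\xi'\ra.
\end{equation}
Let $s\in[1,2]$, and let $\xi$ and $\xi'$ be supported in a fixed strip. By Proposition \ref{prop short}, the outer factors are $O(n_i^{-k}\|\xi\|_{-k})$ and $O(n_j^{-k}\|\xi'\|_{-k})$ for every $k$. Taking $k>d+\dim N$ gives the estimate for the second term in \eqref{eq seminorm}. Decreasing $a$ if necessary, we may assume that $a\leq c$. Then the spectral theorem gives the estimate for the first term, on both $N$ and $C$.

On $C$, the heat operator is the tensor product of $e^{-tD_N^2}$ and convolution by $\Phi_t$. Let $\vartheta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and set $\vartheta_{v,n}(u)=\vartheta(u-v)e^{i\pi n(u-v)/2}$. A section $\xi$ supported in $K\times[v-1,v+1]$ has a Fourier expansion $\xi=\sum_{n\in\Z}\xi_n\otimes\vartheta_{v,n}$, with $\xi_n$ supported in $K$. By duality, $\|\xi_n\|_{-k}\lesssim(1+|n|)^k\|\xi\|_{-k}$. Expanding $\xi'$ in the same way, we get
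\[
\la\xi,e^{-tD_C^2}\xi'\ra=\sum_{n,n'}(\vartheta_{v,n},\Phi_t*\vartheta_{v',n'})_{L^2(\R)}\,\la\xi_n,e^{-tD_N^2}\xi'_{n'}\ra.
\]
For $t\geq1$, each derivative of $\Phi_t$ is $O(t^{k/2}(1+|y|)^{-k})$. Integration by parts therefore gives
\[
|(\vartheta_{v,n},\Phi_t*\vartheta_{v',n'})|\lesssim t^{k/2}(1+|n|)^{-k-2}(1+|n'|)^{-k-2}(1+|v-v'|)^{-k}.
\]
So the second term in $|e^{-tD_C^2}|_{K\times\R,k}$ is at most a constant times $t^{k/2}|e^{-tD_N^2}|_{K,k}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop decay}}

\begin{lemma}\label{lem radius}
If $\cA$ is spectral, then the spectral radius of any element of $\cL$ is at most its norm in $C^*_rG\otimes\cK$.
\end{lemma}
\begin{proof}
It suffices to show that $1-a$ is invertible in $\cL^+$ if $a\in\cL$ has $C^*$-norm less than $1$. Split $I$ into a finite set, of size $n$, and its complement, in such a way that in the corresponding block decomposition $\|a_{22}\|_\cL<1$. Then $1-a_{22}$ is inverted by a Neumann series in the $\cL$-norm. The Schur complement
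\[
1-a_{11}-a_{12}(1-a_{22})^{-1}a_{21}\in M_n(\cA^+)
\]
is invertible over $(C^*_rG)^+$, because $1-a$ is invertible. Inverse closedness passes to finite matrices \cite{Schweitzer}, so its inverse lies in $M_n(\cA^+)$. The block inversion formula now shows that $(1-a)^{-1}\in\cL^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop decay}]
(a) By Proposition \ref{prop short}, $Je^{-D_N^2}J^*\in\cL$. Its $C^*$-norm is at most $e^{-c}$. By Lemma \ref{lem radius}, $\|Je^{-nD_N^2}J^*\|_\cL=O(e^{-an})$ for every $a<c$. Now apply \eqref{eq sandwich} with $t=n$ and $s\in[1,2]$. The outer factors are bounded uniformly in $i$, $j$ and $s$, so the claim follows.

For the other two cases, note that $\int_G|\xi(xm)|\,dx$ is bounded in $m$ if $\xi$ is smooth and compactly supported. Hence $\|\la\xi,\zeta\ra\|_{L^1(G)}\lesssim\|\zeta\|_{L^1}$. So it is enough to show that $\zeta_t=e^{-tD_N^2}\xi'$ decays in $L^1$, at an exponential rate independent of $\xi'$.

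(b) By cocompactness, $\mathcal R\geq a$ for some $a>0$. Let $\Delta$ be the nonnegative scalar Laplacian on $N$. Semigroup domination is the pointwise inequality $|\zeta_t|\leq e^{-at}e^{-t\Delta}|\xi'|$; see \cite{HSU}, and Chapter VII of \cite{Guneysu} for noncompact manifolds. The claim follows since $e^{-t\Delta}$ is a contraction on $L^1(N)$.

(c) We use Davies' method of exponential weights \cite{Davies}. We may assume that $\xi'$ is supported in the component of a point $m_0$, and work on that component. Choose $b$ with $\omega/2<b<\sqrt c$. Let $\varrho=\min(d(m_0,\cdot),L)$ for some $L>0$, and set $\sigma_t=e^{b\varrho}\zeta_t$. The commutator $B=[D_N,\varrho]$ has norm at most $1$. So
\[
\frac{d}{dt}\|\sigma_t\|^2
=-2\operatorname{Re}\bigl((D_N-bB)\sigma_t,(D_N+bB)\sigma_t\bigr)
\leq-2(c-b^2)\|\sigma_t\|^2 .
\]
Letting $L\to\infty$ gives $\|e^{bd(m_0,\cdot)}\zeta_t\|_{L^2}=O(e^{-(c-b^2)t})$. Since $2b>\omega$, the function $e^{-bd(m_0,\cdot)}$ is square-integrable. The claim follows from Cauchy--Schwarz.
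\end{proof}

\section{The index and its traces}\label{sec trace}

In this section we prove Theorem \ref{thm general}. We assume that the heat flow of $D_N$ decays in $\cA$. Operators between sections of $E_\pm$ are extended by zero to sections of $E$.

\subsection{The parametrix}

By Lemma \ref{lem alg}(b) and Propositions \ref{prop short} and \ref{prop long}, the integrals
\begin{equation}\label{eq K}
\begin{split}
\tilde K&=\int_0^t\tilde D_-r_s(\tilde D)\,ds,\\
K_C&=\int_0^tD_{C,-}r_s(D_C)\,ds+\int_t^\infty D_{C,-}e^{-sD_C^2}\,ds
\end{split}
\end{equation}
converge in $\cU(\tilde M)$ and $\cU(C)$, respectively.

\begin{proposition}\label{prop param}
We have $R\in\cP(\hat M)+\cU(\hat M)$, and
\begin{equation}\label{eq Sj}
\begin{split}
S_0&=\varphi_1e^{-t\tilde D_-\tilde D_+}\psi_1-\varphi_1\tilde K\psi_1'+\varphi_2K_C\psi_1',\\
S_1&=\varphi_1e^{-t\tilde D_+\tilde D_-}\psi_1+\varphi_1'\tilde K\psi_1+\varphi_2'K_C\psi_2.
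\end{split}
\end{equation}
Each term on the right lies in $\cI(\hat M)$ and satisfies the hypotheses of Lemma \ref{lem kernel}.
\end{proposition}
\begin{proof}
Let $q(\lambda)=\int_0^t\lambda f_s(\lambda)\,ds$. Then $\tilde Q=q(\tilde D)_-+\tilde K$ and $Q_C=q(D_C)_-+K_C$. The Fourier transform of $q$ is supported in $(-\delta,\delta)$. By finite propagation speed and the choice of $\delta$, we have $\varphi_1q(\tilde D)=q(\hat D)$ and $\varphi_1'q(\tilde D)=0$ on sections supported in $\supp\psi_1$. Likewise, $\varphi_2q(D_C)=q(\hat D)$ and $\varphi_2'q(D_C)=0$ on sections supported in $\supp\psi_2$. So
\[
R=q(\hat D)_-+\varphi_1\tilde K\psi_1+\varphi_2K_C\psi_2,
\]
and the first claim follows from Lemma \ref{lem alg}(d).

The relations $[\hat D_+,\psi_j]=-\psi_j'$, $[\hat D_+,\varphi_j]=-\varphi_j'$ and $\psi_2'=-\psi_1'$ give \eqref{eq Sj} with $\tilde Q$ and $Q_C$ in place of $\tilde K$ and $K_C$. The terms involving $q$ vanish in $S_1$. They cancel in $S_0$, because $\supp\psi_1'\subset\supp\psi_1\cap\supp\psi_2$. Every term in \eqref{eq Sj} has a cocompactly supported factor on one side, so parts (c) and (d) of Lemma \ref{lem alg} give the last claim.
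\end{proof}

\subsection{The index in $K_0(\cA)$}

Consider the usual idempotents (see \cite{CM})
\[
p=\begin{pmatrix}S_0^2&S_0(1+S_0)R\\ S_1\hat D_+&1-S_1^2\end{pmatrix},
\qquad p_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
By Proposition \ref{prop param} and Lemma \ref{lem alg}(c), the entries of $p-p_2$ lie in $\cI(\hat M)$. We define
\[
\ind_\cA(\hat D)\in K_0(\cL)=K_0(\cA)
\]
as the image of $[p]-[p_2]$ under $T\mapsto JTJ^*$. Any other parametrix in $\cP(\hat M)+\cU(\hat M)$ with remainders in $\cI(\hat M)$ gives the same class, by linear interpolation.

\begin{lemma}\label{lem image}
The image of $\ind_\cA(\hat D)$ in $K_0(C^*_rG)$ is $\ind_G(\hat D)$.
\end{lemma}
\begin{proof}
Lemma 5.2 in \cite{HWW2} states that $[p]-[p_2]$, for the parametrix \eqref{eq R}, is the coarse index of $\hat D$ in $K_0(C^*(\hat M;L^2(\hat E))^G_{\loc})$. It remains to compare two embeddings of this Roe algebra into $C^*_rG\otimes\cK$. By continuity of $K$-theory, it suffices to consider operators supported in a cocompact set $Z$.

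The embedding in \cite{GHM,HWW2} starts with conjugation by the isometry
\[
j\colon L^2(\hat E|_Z)\to L^2(G;L^2(\hat E|_Z)),\qquad (j\zeta)(x)=\chi(x^{-1}\,\cdot\,)\zeta.
\]
Let $U$ be the unitary given by $(U\sigma)(x)=x^{-1}\sigma(x)$. Then $(Uj\zeta)(x)=\chi x^{-1}\zeta$, and $J$ is obtained from $Uj$ by taking inner products with the sections $\theta_\alpha\varepsilon_{\alpha\nu}$. This last map is isometric on sections supported in $\supp\chi$. So $J$ and $Uj$ induce the same map on $K$-theory.

In place of $U$, those papers use a unitary defined by slices and Borel sections. By the formulas in Subsections 5.3 and 5.4 of \cite{HWW2}, the two choices differ by a unitary between the auxiliary Hilbert spaces, and by a unitary of the form $\sigma(x,z)\mapsto\sigma(xb(z),z)$, for a Borel map $b\colon Z\to G$. The latter is a measurable field of right translations. It is therefore a unitary multiplier of $C^*_rG\otimes\cK$, and conjugation by it acts trivially on $K$-theory.
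\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}(a) and (b)]
Part (a) is Lemma \ref{lem image}. By definition of $\ind_\cA(\hat D)$,
\[
\tau(\ind_\cA(\hat D))=\Tr_\tau(S_0^2)-\Tr_\tau(S_1^2).
\]
Since $\hat D_+S_0=S_1\hat D_+$, we have
\[
S_0-S_0^2=R(S_1\hat D_+),\qquad S_1-S_1^2=(S_1\hat D_+)R.
\]
These operators have the same trace, by Lemma \ref{lem trace}. So $\tau(\ind_\cA(\hat D))=\Tr_\tau(S_0)-\Tr_\tau(S_1)$, and (b) follows from Lemma \ref{lem kernel}.
\end{proof}

\subsection{Proof of Theorem \ref{thm general}(c)}

Suppose that $\cA$ is $g$-admissible. By Proposition \ref{prop param} and Lemma \ref{lem kernel}, $S_0$ and $S_1$ are $g$-trace class. So $\hat D$ is $g$-Fredholm, and part (b) gives $\tau_g(\ind_\cA(\hat D))=\ind_g(\hat D)$. By Proposition \ref{prop long} and Lemmas \ref{lem alg}(b) and \ref{lem kernel}, $\Tr_g(D_Ne^{-sD_N^2})$ decays exponentially. It remains to prove convergence of \eqref{eq eta} at zero, and \eqref{eq APS}. Let $\gamma$ be the grading operator.

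\begin{lemma}\label{lem t}
As $t\downarrow0$,
\[
\ind_g(\hat D)=\Tr_g\bigl(\gamma\psi_1f_t(\tilde D)\bigr)-\frac1{2\sqrt\pi}\int_t^\infty\Tr_g\bigl(D_Ne^{-sD_N^2}\bigr)\frac{ds}{\sqrt s}+o(1).
\]
\end{lemma}
\begin{proof}
The left hand side is independent of $t$, by part (b). Apply $\Tr_g$ to \eqref{eq Sj}. The last two terms of $S_1$ contribute zero, by \eqref{eq TR} and $\varphi_j'\psi_j=0$. By Proposition \ref{prop short}, $r_t(\tilde D)$ and the integrals over $[0,t]$ in \eqref{eq K} tend to zero in $\cU$. So they contribute $o(1)$, by Lemma \ref{lem kernel}. That lemma also lets us interchange $\Tr_g$ with the integral over $[t,\infty)$. Finally, since $\Phi_s'(0)=0$ and $\int\psi_1'\,du=-1$,
\[
\TR\bigl(\varphi_2D_{C,-}e^{-sD_C^2}\psi_1'\bigr)=-(4\pi s)^{-1/2}\TR\bigl(D_Ne^{-sD_N^2}\bigr).\qedhere
\]
\end{proof}

We use the local equivariant index theorem in the following form. If $\kappa_t$ is the heat kernel of a twisted $\Spinc$-Dirac operator $\tilde D$, and $w\in C_c^\infty(\tilde M)$, then
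\begin{equation}\label{eq local}
\lim_{t\downarrow0}\int_{\tilde M}w(m)\tr\bigl(\gamma g\kappa_t(g^{-1}m,m)\bigr)\,dm=\int_{\tilde M^g}w\AS_g(\tilde D).
\end{equation}
See Theorems 6.11 and 6.16 in \cite{BGV}. The proof there is local near $\supp w$, so compactness of $\tilde M$ is not needed; compare \cite{WW,PPST1}.

\begin{lemma}\label{lem local}
If $D$ is a twisted $\Spinc$-Dirac operator and the conjugacy class of $g$ is closed, then
\[
\lim_{t\downarrow0}\Tr_g\bigl(\gamma\psi_1f_t(\tilde D)\bigr)=\int_{M^g}\chi_g^2\AS_g(D).
\]
\end{lemma}
\begin{proof}
Now let $\kappa_t$ be the kernel of $f_t(\tilde D)$. By Proposition \ref{prop short}, its difference with the heat kernel tends to zero uniformly, so \eqref{eq local} still holds.

Let $\Omega$ be the compact set of $x\in G$ such that $d(x^{-1}m,m)\leq\delta$ for some $m\in\supp\chi\subset\tilde M$. The function $\TR(\gamma\psi_1f_t(\tilde D))$ is supported in $\Omega$. The group $G$ is $\sigma$-compact, because it acts properly on a manifold. So $hZ_g\mapsto hgh^{-1}$ is a homeomorphism onto the closed conjugacy class, and the preimage of $\Omega$ is compact. Choose a nonnegative $b\in C_c(G)$ with $\int_{Z_g}b(hz)\,dz=1$ whenever $hgh^{-1}\in\Omega$. Define $w\in C_c^\infty(\tilde M)$ by
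\[
w(m)=\int_Gb(h)\chi(hm)^2\,dh.
\]
Writing the integral over $G/Z_g$ as an integral over $G$ against $b$, and substituting $hm$ for $m$, we get
\[
\Tr_g\bigl(\gamma\psi_1f_t(\tilde D)\bigr)=\int_{\tilde M}w(m)\psi_1(m)\tr\bigl(\gamma g\kappa_t(g^{-1}m,m)\bigr)\,dm.
\]
By \eqref{eq local}, this tends to $\int_{M^g}w\psi_1\AS_g(D)$. On the collar, $\AS_g(D)$ is pulled back from $N^g$ and has no top degree part. So $\psi_1$ can be omitted.

If $m\in M^g$ and $\chi(hm)\neq0$, then $hgh^{-1}$ fixes a point of $\supp\chi$, so it lies in $\Omega$. Hence $\int_{Z_g}w(zm)\,dz=\int_G\chi(hm)^2\,dh=1$. So $w|_{M^g}$ is a possible choice of $\chi_g^2$. All choices give the same integral, because the integrand is $Z_g$-invariant.
\end{proof}

Lemmas \ref{lem t} and \ref{lem local} show that \eqref{eq eta} converges at zero, and that \eqref{eq APS} holds. This completes the proof of Theorem \ref{thm general}, and hence of Theorem \ref{thm main} and Corollary \ref{cor psc}.

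\section{A divergent $\eta$-invariant}\label{sec example}

We now prove Theorem \ref{thm example}. As in the example of Piazza and Schick \cite{PS}, the conjugacy class will select the positive Fourier modes of a function with a jump. To combine this with invertibility, we produce the jump from a small eigenvalue on a hyperbolic surface, which lies in a spectral gap of the hyperbolic plane.

Let $\Sigma$ be a closed, connected, oriented surface of curvature $-1$, and let $H=\pi_1(\Sigma)$. Fix a surjective homomorphism $\mu\colon H\to\Z$, represented by a closed one-form $\alpha$.

\subsection{The boundary operator}

Let $Y\to\Sigma$ be the principal circle bundle of degree one, with a connection of constant curvature. Give $Y$ the associated submersion metric with fibres of length $2\pi\ell$. Pull back the canonical $\Spinc$-structure of $\Sigma$, and the connection on its determinant line bundle. For $\theta\in\R$, let $D_\theta$ be the resulting Dirac operator on $Y$, twisted by the flat connection $d+i\theta\alpha$. Let $Y_H$ be the pullback of $Y$ to the hyperbolic plane. It is an $H$-cover of $Y$.

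\begin{lemma}\label{lem operator}
There are $\ell>0$ and $\theta_0\in\R$ such that
\begin{itemize}
\item[(a)] the kernel of $D_{\theta_0}$ is one-dimensional, and the corresponding eigenvalue of $D_\theta$ is strictly monotone for $\theta$ near $\theta_0$;
\item[(b)] the lift of $D_{\theta_0}$ to $Y_H$ is invertible on $L^2$-sections.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P_\theta$ be the operator $\sqrt2(\bar\partial+\bar\partial^*)$ on $\Sigma$, twisted by $d+i\theta\alpha$. On functions, $P_\theta^2$ equals $\Delta_\theta=(d+i\theta\alpha)^*(d+i\theta\alpha)$. So the nonzero eigenvalues of $P_\theta$ are the two square roots of the nonzero eigenvalues of $\Delta_\theta$, with the same multiplicities. For small $\theta$, the lowest eigenvalue $\Lambda(\theta)$ of $\Delta_\theta$ is simple and analytic in $\theta$. It is zero at $\theta=0$, and positive for small $\theta\neq0$, since there is then no parallel section. So it is simple and strictly increasing on some interval $[0,\theta_1]$.

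The spinor bundle of $Y$ is the pullback of $\bigwedge^{0,*}T^*\Sigma$. Let $\gamma$ be its grading, and let $L$ be the self-adjoint generator of the circle action, which has integer spectrum. Then
\begin{equation}\label{eq circle}
D_\theta=D_\theta^h\pm\ell^{-1}\gamma L+b\ell,
\end{equation}
where $b\neq0$ is a real constant independent of $\ell$ and $\theta$. The horizontal operator $D^h_\theta$ anticommutes with $\gamma$, commutes with $L$, and equals $P_\theta$ on $\ker L$. This decomposition is well known \cite{AB,Nicolaescu}. To check it, take an orthonormal frame $X_1,X_2,X_3$, with $X_1$ and $X_2$ horizontal lifts and $X_3$ vertical, and let $c_j$ be Clifford multiplication by $X_j$. The field $X_3$ is divergence free and commutes with $X_1$ and $X_2$. So the local formula for the Dirac operator consists of the lift of the formula on $\Sigma$, the term $c_3X_3$, and the term $\frac14([X_1,X_2],X_3)c_1c_2c_3$. Here $c_3=\pm i\gamma$ and $c_1c_2c_3=\pm1$, while $([X_1,X_2],X_3)$ is $\pm\ell$ times the curvature of the circle bundle.

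Choose $\theta_0\in(0,\theta_1)$, and define $\ell$ by $|b|\ell=\sqrt{\Lambda(\theta_0)}$. We take $\theta_0$ so small that $|b|\ell<1/2$ and $\ell<1$. On $(\ker L)^\perp$, \eqref{eq circle} gives $(D_\theta-b\ell)^2\geq\ell^{-2}$, so $|D_\theta|\geq1/2$ there. On $\ker L$, we have $D_\theta=P_\theta+b\ell$. This proves (a), the eigenvalue being $\pm(\sqrt{\Lambda(\theta_0)}-\sqrt{\Lambda(\theta)})$.

On $Y_H$ the form $\alpha$ is exact, so the lifts of $D_{\theta_0}$ and $D_0$ are unitarily equivalent. The decomposition \eqref{eq circle} and the bound on $(\ker L)^\perp$ still hold. The scalar Laplacian on the hyperbolic plane is at least $1/4$. So the spectrum of the lift of $P_0$ meets $(-1/2,1/2)$ at most in $0$. Since $0<|b|\ell<1/2$, part (b) follows.
\end{proof}

\subsection{The group}

We use a theorem of Olshanskii and Sapir \cite{OS}: every finitely generated, recursively presented group embeds into a finitely presented group, in such a way that two of its elements are conjugate in the larger group only if they are conjugate in the smaller one.

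\begin{lemma}\label{lem group}
There are a finitely presented group $\Gamma\supset H$ and an element $g\in H$ whose conjugacy class in $\Gamma$ meets $H$ in $\{h\in H:\mu(h)>0\}$.
\end{lemma}
\begin{proof}
Choose $g$ with $\mu(g)=1$. Let $h_1,h_2,\ldots$ be a recursive enumeration of the words in the generators of $H$ on which $\mu$ is positive. These elements have infinite order, so $H$ embeds into the multiple HNN extension
\[
\Gamma_1=\la H,t_1,t_2,\ldots\mid t_ngt_n^{-1}=h_n\ra.
\]
This group acts on $\R$, with $h\in H$ translating by $\mu(h)$, and $t_n$ multiplying by $\mu(h_n)$. Every conjugate of $g$ acts as a positive translation. So the conjugacy class of $g$ in $\Gamma_1$ meets $H$ in the required set.

Sending $H$ to the identity shows that the $t_n$ freely generate a retract $F$ of $\Gamma_1$. As $g\neq e$ lies in the kernel of the retraction, it is not conjugate into $F$. Let $\Gamma_2$ be the amalgamated product of $\Gamma_1$ and the free group on $x$ and $y$, over $F$, where $t_n=y^nxy^{-n}$. This group is finitely generated and recursively presented. In its Bass--Serre tree, $g$ fixes the vertex with stabiliser $\Gamma_1$ and no adjacent edge, hence no other vertex. So if $k\in\Gamma_2$ and $kgk^{-1}\in\Gamma_1$, then $k\in\Gamma_1$. Thus the conjugacy class of $g$ in $\Gamma_2$ meets $H$ in the same set. Now apply the theorem of Olshanskii and Sapir to $\Gamma_2$.
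\end{proof}

\subsection{Proof of Theorem \ref{thm example}}

Let $\ell$, $\theta_0$, $\Gamma$ and $g$ be as in Lemmas \ref{lem operator} and \ref{lem group}. The disc bundle over $\Sigma$ bounded by $Y$ has fundamental group $H$. Its almost complex structure induces our $\Spinc$-structure on $Y$. The choice of orientation only affects the sign of $D_\theta$, which is irrelevant here.

Since $\Gamma$ is finitely presented, finitely many interior connected sums with $S^1\times S^3$ and surgeries on circles turn the disc bundle into a manifold $W$ with $\pi_1(W)=\Gamma$. We do this so that the map $\pi_1(Y)\to\pi_1(W)$ is the composition $\pi_1(Y)\to H\subset\Gamma$. The $\Spinc$-structure survives the surgeries, because $S^1\times S^2$ has only one $\Spinc$-structure with trivial determinant, and this extends over $D^2\times S^2$. Extend the metric and the connections over $W$, in product form near $Y$. This includes the connection $d+i\theta_0\alpha$ on the trivial line bundle.

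The boundary of the universal cover of $W$ is $N=\Gamma\times_HY_H$, a disjoint union of copies of $Y_H$. So $D_N$ is invertible, by Lemma \ref{lem operator}(b). By Proposition \ref{prop short} and Lemma \ref{lem kernel} for $\cA=l^1(\Gamma)$, the operator $D_Ne^{-sD_N^2}$ is $g$-trace class. Its $g$-trace is the integral over $N/\Gamma$ of an invariant function, so it does not depend on $\chi$. We may therefore take $\chi|_N$ to be supported in the component $Y_H$. Then $k_s=\TR(D_Ne^{-sD_N^2})$ lies in $l^1(H)$, depends continuously on $s$, and
\[
\Tr_g\bigl(D_Ne^{-sD_N^2}\bigr)=\sum_{h\in H,\ \mu(h)>0}k_s(h).
\]
Heat kernels on $Y$ are sums of translates of the heat kernel on $Y_H$, weighted by the holonomy of the flat twist. So, for a fixed choice of sign,
\[
\Tr\bigl(D_{\theta_0+\theta}e^{-sD_{\theta_0+\theta}^2}\bigr)=\sum_{h\in H}e^{\pm i\theta\mu(h)}k_s(h).
\]

Let $\lambda_j(\theta)$, for $j\in\Z$, be the eigenvalues of $D_{\theta_0+\theta}$, labelled continuously and in increasing order, with $\lambda_0(0)=0$. For $T\geq1$, set
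\[
\begin{split}
\eta(T)&=\frac1{\sqrt\pi}\int_1^{T^2}\Tr_g\bigl(D_Ne^{-sD_N^2}\bigr)\frac{ds}{\sqrt s},\\
F_T(\theta)&=\frac1{\sqrt\pi}\int_1^{T^2}\Tr\bigl(D_{\theta_0+\theta}e^{-sD_{\theta_0+\theta}^2}\bigr)\frac{ds}{\sqrt s}
=\sum_j\bigl(\erf(T\lambda_j(\theta))-\erf(\lambda_j(\theta))\bigr).
\end{split}
\]
The function $F_T$ is real, smooth and $2\pi$-periodic. The number $\eta(T)$ is the sum of its Fourier coefficients over either the positive or the negative integers. By the formula for the conjugate function,
\begin{equation}\label{eq conj}
|\operatorname{Im}\eta(T)|=\frac1{4\pi}\Bigl|\int_0^\pi\bigl(F_T(\theta)-F_T(-\theta)\bigr)\cot(\theta/2)\,d\theta\Bigr|.
\end{equation}

The functions $\lambda_j$ are Lipschitz, with constant $\sup|\alpha|$. By Weyl's law,
\[
\sum_j\sup_{|\theta|\leq\pi}e^{-\lambda_j(\theta)^2/2}<\infty.
\]
As $|\erf(T\lambda)-\erf(\lambda)|\leq e^{-\lambda^2}$, the functions $F_T$ are uniformly bounded.

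By Lemma \ref{lem operator}(a), there is an $\varepsilon\in(0,\pi)$ such that on $[-\varepsilon,\varepsilon]$, the function $\lambda_0$ is strictly monotone and $|\lambda_j|\geq\varepsilon$ for $j\neq0$. For $|\lambda|\geq\varepsilon$, the derivative of $\erf(T\lambda)-\erf(\lambda)$ in $\lambda$ is $O(e^{-\lambda^2/2})$, uniformly in $T\geq1$. So $F_T-\erf(T\lambda_0)$ is Lipschitz on $[-\varepsilon,\varepsilon]$, uniformly in $T$. Since $\lambda_0$ changes sign at $0$, \eqref{eq conj} becomes
\[
|\operatorname{Im}\eta(T)|=\frac1{4\pi}\int_0^\varepsilon\bigl(\erf(T|\lambda_0(\theta)|)+\erf(T|\lambda_0(-\theta)|)\bigr)\cot(\theta/2)\,d\theta+O(1).
\]
As $T\to\infty$, the integrand increases to $2\cot(\theta/2)$, which is not integrable at $0$. So $|\eta(T)|\to\infty$, by monotone convergence. This proves Theorem \ref{thm example}.

\end{document}
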